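\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp a priori bounds for the generalised Parabolic Anderson Model with unbounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
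\maketitle

\begin{abstract}
We determine which Lebesgue and Besov norms of the initial datum control the solution to $(\partial_t-\Delta)u=\sigma(u)\xi$ on the $d$-dimensional torus. Here $\sigma$ and finitely many of its derivatives are bounded, and $\xi\in C^{-1-\kappa}$ is lifted to a model, for any $\kappa\in(0,1)$. At positive times the supremum of $|u|$ is bounded in terms of the model and $\|u_0\|_{L^p}$ as soon as $p>d\kappa/(1-\kappa)$. Outside a discrete set of values $\kappa\geqslant1/3$, we show that this range is optimal, as is the super-linear power of $\|u_0\|_{L^p}$ in the bound. We give the same classification for all spaces $B^s_{p,\infty}$. For spatial white noise in two dimensions there is no threshold: the distance from $u$ to the linear evolution of $u_0$ is poly-logarithmic in any negative H\"older norm of $u_0$, and almost surely the equation is globally well-posed for all distributional initial data.
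\end{abstract}

\section{Introduction}

We study solutions on $\T^d=(\R/2\pi\Z)^d$ to the generalised Parabolic Anderson Model (gPAM)
\begin{equation}\label{gpam}
(\partial_t-\Delta)u=\sum_{i=1}^m\sigma_i(u)\xi_i,\qquad u(0)=u_0,
\end{equation}
and ask how much must be known about $u_0$ in order to bound $u$. The noises have parabolic H\"older regularity $-1-\kappa$. For $\kappa\in(0,1)$ the equation is singular but subcritical, and Regularity Structures \cite{Hai14,BCCH21} provide local solutions once the noises are lifted to a model. We write $\|\cdot\|$ for the supremum norm and $P_t$ for the heat semigroup.

The first a priori bound for a general bounded non-linearity is due to Chandra, Feltes and Weber \cite[Thm 1]{CFW26}. For $\sigma\in C_b^2$ and $\kappa<\bar\kappa\approx0.132$ it reads
\begin{equation}\label{cfw}
\sup_{t\leqslant1}\|u(t)\|\lesssim\max\Big\{\|u_0\|,\;C_1^{\frac2{(1-\kappa)(1-\beta_1)}},\;C_2^{\frac1{(1-\kappa)(1-\beta_2)}}\Big\},
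\end{equation}
where $\beta_1,\beta_2\in(2/3,1)$ and $C_1,C_2\geqslant1$ bound the linear and quadratic parts of the model. Shen, Zhu and Zhu enlarged the range of $\kappa$ and treated the plane \cite{SZZ24,SZZ26}, and Bringmann and Cao \cite{BC26} reached $\kappa<1/2$ for the Sine-Gordon model. Esquivel and Schwarzfischer \cite{ES26} then covered all $\kappa<1$ by comparing $u$ with solutions started from constants, and Sauer and Steele \cite{SS26} extended their argument to the generalised KPZ equation. All these estimates start from a pointwise bound on the datum. For the trigonometric non-linearity of the Sine-Gordon model, the local theory also allows data in $C^{-\theta}$ with $\theta<(1-\kappa)/2$, see \cite{CHS18}.

Here we replace $\|u_0\|$ in \eqref{cfw} by the weakest possible Lebesgue or Besov norm, in the full subcritical regime. Throughout,
\[
q:=1+\kappa,\qquad \alpha:=1-\kappa,\qquad \cL:=\partial_t-\Delta .
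\]
As in \cite{CFW26,ES26}, we state the estimates for a qualitatively smooth model and a qualitatively bounded datum. Equation \eqref{gpam} is then the classical renormalised equation
\begin{equation}\label{ren}
\cL u=\cF[u],\qquad \cF[u](z)=\cF(z,u(z),\nabla u(z)),\qquad \lim_{t\downarrow0}\|u(t)-P_tu_0\|=0 .
\end{equation}
The model enters the estimates only through its \emph{size} $K\geqslant1$. Both $\cF$ and $K$ are defined in Section \ref{sec:setup}. In the setting of \cite{CFW26} one has $\cF[u]=\sigma(u)\xi-C\sigma'\sigma(u)$ and, up to conventions on test functions and time intervals, $K=C_1\vee C_2^{1/2}$.

\begin{assumption}\label{ass}
We have $\kappa\in(0,1)$ and $C_\sigma:=\sum_i\|\sigma_i\|_{C_b^k}<\infty$, where $k:=\lfloor2/\alpha\rfloor$. In particular $k=2$ for $\kappa<1/3$.
\end{assumption}

The relevant thresholds are
\[
p_c:=\frac{d\kappa}{1-\kappa},\qquad
\beta_c(p):=\min\Big\{\frac{1-\kappa}{\kappa},\ \frac{1-\kappa}{1+\kappa}+\frac d{p\vee(1+\kappa)}\Big\}.
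\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, let $T\geqslant1$, and let $u$ solve \eqref{ren} for a smooth model of size $K$ on $[-1,T+1]\times\T^d$. Let $p\in[1,\infty]$ and $s\in\R$ satisfy
\[
0<\beta:=d/p-s<\beta_c(p),
\]
and set $A:=\|u_0\|_{B^s_{p,\infty}}$. Then, for $t\in(0,T]$,
\begin{equation}\label{main}
\|u(t)\|\leqslant C\max\Big\{At^{-\frac\beta2},\ \big(K^\beta A^\alpha\big)^{\frac1{\alpha-\kappa\beta}},\ 1+K^{\frac2\alpha}t\Big\}.
\end{equation}
Moreover, for $t\leqslant T_\star:=c\min\{K^{-2/\alpha},(KA^\kappa)^{-2/(\alpha-\kappa\beta)}\}$,
\begin{equation}\label{trace}
\|u(t)-P_tu_0\|_{L^1}\leqslant CK(1+A)^qt^\vartheta .
\end{equation}
The constants $C,c,\vartheta>0$ depend only on $d,\kappa,C_\sigma,s,p$.
\end{theorem}

\begin{corollary}[Lebesgue data]\label{cor:Lp}
For every $p\in[1,\infty]$ with $p>p_c$,
\[
\|u(t)\|\leqslant C\max\Big\{t^{-\frac d{2p}}\|u_0\|_{L^p},\ \big(K^{\frac d{\alpha p}}\|u_0\|_{L^p}\big)^{\frac1{1-p_c/p}},\ 1+K^{\frac2\alpha}t\Big\}.
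\]
\end{corollary}

The case $p=\infty$ is \eqref{cfw} with $\beta_1=\beta_2=0$, for all $\kappa<1$. Our second result shows that neither the range of spaces nor the power of the datum can be improved.

\begin{theorem}\label{thm:sharp}
Let $\kappa\in(0,1)$ with $2/(1-\kappa)\notin\N$, let $m=1$, and let $\sigma$ be smooth, periodic and not constant. Let $p\in[1,\infty]$, $s\in\R$ and $\beta=d/p-s$. There are $K_0,c>0$ for which the following holds, with smooth data and smooth admissible models of size at most $K_0$ on $[-1,2]\times\T^d$.
\begin{enumerate}
\item[i.] If $\beta\geqslant\beta_c(p)$, there is a sequence of models and a sequence of data, bounded in $B^s_{p,\infty}$, along which $\min_xu(1,x)\to\infty$. If $p\leqslant p_c$, the same is true with data bounded in $L^p$.
\item[ii.] If $0<\beta<\beta_c(p)$, then for every large $A$ there are a model and a datum with $\|u_0\|_{B^s_{p,\infty}}\leqslant A$ and $\min_xu(1,x)\geqslant cA^{\alpha/(\alpha-\kappa\beta)}$. For $s=0$ one may require $\|u_0\|_{L^p}\leqslant A$.
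\end{enumerate}
For $\kappa<1/3$ the models can be chosen such that $\cF[u]=\sigma(u)\xi-C\sigma'\sigma(u)$ with a constant $C$.
\end{theorem}

For a model that is not smooth, a \emph{solution for positive times} is a continuous function on $(0,\infty)\times\T^d$ which, for every $t_0>0$, agrees after time $t_0$ with the solution of \cite{Hai14} started from $u(t_0)$.

\begin{corollary}[global existence]\label{cor:ex}
Let $\sigma_i\in C_b^{k+1}$ and let the model be a limit of smooth admissible models. For $s,p$ as in Theorem \ref{thm:main} and every $u_0\in B^s_{p,\infty}$, there is a solution for positive times which satisfies \eqref{main} and \eqref{trace}.
\end{corollary}

This covers all finite measures when $\kappa<1/(d+1)$. It covers $L^p$ with $p>1$ for space-time white noise in $d=1$, and $L^p$ with $p>3$ for spatial white noise in $d=3$.

The noises in Theorem \ref{thm:sharp} are tuned to the datum. For the basic example of \eqref{gpam}, a typical noise behaves much better, and it does so for all data at once. Let $\xi$ be white noise on $\T^2$ and $\xi_\eps=\varrho_\eps*\xi$, $\eps\in(0,1]$, for an even, smooth, compactly supported probability density $\varrho$. With $\bar G$ the truncated heat kernel, set $C_\eps=\E[\xi_\eps\,\bar G*\xi_\eps]$ and consider
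\begin{equation}\label{wn}
\cL u_\eps=\sigma(u_\eps)\xi_\eps-C_\eps\sigma'\sigma(u_\eps).
\end{equation}

\begin{theorem}[2-d gPAM]\label{thm:wn}
Let $\sigma\in C_b^\infty$ and $\theta,\delta>0$. There are random variables $Z_\eps$, with all moments bounded uniformly in $\eps$, such that almost surely, for all bounded $u_0$ and all $t\in(0,1]$,
\[
\|u_\eps(t)-P_tu_0\|\leqslant Z_\eps\,t^{\frac12-\delta}\log^{3+\delta}\big(2+\|u_0\|_{C^{-\theta}}\big).
\]
\end{theorem}

\begin{corollary}\label{cor:wn}
Almost surely, the limit of \eqref{wn} as $\eps\downarrow0$ has the following property. For every $u_0\in\cD'(\T^2)$ there is exactly one solution for positive times with $u(t)\to u_0$ in $\cD'$ as $t\downarrow0$. If a sequence of data converges in $\cD'$, the solutions converge locally uniformly on $(0,\infty)\times\T^2$.
\end{corollary}

\begin{remark}
Uniqueness is not claimed in Corollary \ref{cor:ex}, and we do not know the best power of the logarithm in Theorem \ref{thm:wn}. Theorem \ref{thm:sharp} omits the values $\kappa=1/3,1/2,3/5,\dots$, at which a symbol containing a noise has homogeneity zero. For $\kappa>1/3$ the counterterms of its models depend on the space-time point.
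\end{remark}

\subsection{Organisation of the article}

Section \ref{sec:strategy} explains the ideas and Section \ref{sec:setup} fixes the framework. Section \ref{sec:int} constructs local solutions near a given profile. Section \ref{sec:max} turns these into a Maximum Principle and proves Theorem \ref{thm:main} and its corollaries. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Theorem \ref{thm:wn} and Corollary \ref{cor:wn} in Section \ref{sec:wn}. The appendices contain a Schauder estimate, a construction of models and a stochastic estimate.

\section{Strategy of the proof}\label{sec:strategy}

This section is informal. Suppose that $u$ follows a profile $\phi$ of large slope $N$. On a box of size $L=1/N$ the profile varies by at most one. The local theory therefore applies there, however large $\phi$ itself may be, and the noise displaces $u$ by at most $KL^\alpha$ in time $L^2$. This amounts to a force $KL^{-q}=KN^q$, so at large amplitudes \eqref{gpam} should behave like
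\begin{equation}\label{HJ}
|\cL u|\lesssim K|\nabla u|^{1+\kappa}.
\end{equation}
Indeed, $p_c$ is the critical exponent found by Ben-Artzi, Souplet and Weissler \cite{BSW02} for the viscous Hamilton--Jacobi equation $\cL v=|\nabla v|^{1+\kappa}$.

We justify \eqref{HJ} by a touching argument. Two ingredients come from \cite{ES26}: the local theory is uniform under shifts of $u$, and the renormalised equation obeys a comparison principle. Choosing a scale according to the size of the solution goes back to \cite{CFW26}. Here the barriers are not flat, and the scale varies from point to point with their slope. Adding a local corrector to a smooth barrier is in the spirit of the perturbed test functions of Evans \cite{Eva89} and of pathwise viscosity solutions \cite{LS98}.

Conversely, a noise of amplitude $N^q$ oscillating along the level sets of $\phi$ is bounded in $C^{-q}$ and resonates with $\sigma(\phi)$. It saturates \eqref{HJ}, and this can be exploited in two ways. A droplet of height $M$ and radius of order $M^{-\kappa/\alpha}$ can invade the whole torus, which gives the first term in $\beta_c$. Alternatively, the noise can inject a mass of order $\iint|\nabla P_tu_0|^q$, which gives the second.

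For white noise, we approximate $P_tu_0$ on each box by a caloric polynomial whose degree $n$ is logarithmic in the norm of $u_0$. Up to bounded errors there are only $e^{Cn^3}$ such polynomials, and Gaussian tails exclude a strong resonance with any of them.

\section{Setup}\label{sec:setup}

For $z=(t,x)$ let $|z|=|t|^{1/2}\vee|x|$. We write $B_L(z)$ for the closed parabolic ball, $B_L=B_L(0)$, and $Q_L(z)$ for the part of $B_L(z)$ at times at most $t$. Test functions $\varphi$ are supported in $B_1$ with $\|\varphi\|_{C^2}\leqslant1$, and $\varphi_z^\ell$ is their $L^1$-preserving rescaling to $B_\ell(z)$. Let $G$ be the heat kernel and $\bar G=\sum_{n\geqslant0}G_n$ its truncation from \cite[Lem. 5.5]{Hai14}. Thus $G_n$ is supported in $B_{2^{-n}}$, $|\partial^jG_n|\lesssim2^{n(d+|j|)}$ with $|j|$ the parabolic degree, and $\cL\bar G=\delta_0-S$ with $S$ smooth and supported in $B_1$.

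\paragraph{Symbols and models.}
Set $|\Xi_i|=-q$, $|X_j|=1$ for $1\leqslant j\leqslant d$, and $|\cI\tau|=|\tau|+2$, with homogeneities adding under products. Define $\cN$ and $\cV$ recursively. The set $\cN$ consists of the $\Xi_iv$ with $v\in\cV$. The set $\cV$ consists of the commutative products of symbols $X_j$ and $\cI\tau$, $\tau\in\cN$, that have homogeneity at most $q$, including the empty product $\one$. Such products of higher homogeneity are set to zero. The span of the symbols carries the $\ell^1$ norm. If $\tau\in\cN$ contains $\#\tau$ noises and $\deg\tau$ factors $X_j$, then
\begin{equation}\label{hom}
|\tau|=\alpha\,\#\tau+\deg\tau-2\in[-q,0],\qquad\text{so that }\deg\tau\leqslant1 .
\end{equation}
For $\kappa<1/3$ these are the symbols of \cite{CFW26}. Fix $\gamma\in(q,2)$ such that $(q,\gamma]$ contains no point of $\alpha\N_0+\N_0$. Then $k\alpha>\gamma$.

A model is a spatially periodic model $(\Pi,\Gamma)$ in the sense of \cite[Def. 2.17]{Hai14}, with $\Pi_z=\Pi_y\Gamma_{yz}$, which is canonical on polynomials. We require that $\Gamma_{yz}$ is multiplicative and fixes the $\Xi_i$, and that $\Gamma_{yz}\cI\tau-\cI\Gamma_{yz}\tau$ is a polynomial for $\cI\tau\in\cV$. Its \emph{size} on a set $D$ is the least $K\geqslant1$ such that
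\begin{gather*}
|\langle\Pi_z\tau,\varphi_z^\ell\rangle|\leqslant K^{\#\tau}\ell^{|\tau|},\qquad
|\langle\Gamma_{yz}\tau,\tau'\rangle|\leqslant K^{\#\tau-\#\tau'}|y-z|^{|\tau|-|\tau'|},\\
|(\cL\Pi_z\cI\tau-\Pi_z\tau)(y)|\leqslant K^{\#\tau}\quad\text{if }\cI\tau\in\cV,
\end{gather*}
for $y,z\in D$ with $|y-z|\leqslant1$, $\ell\leqslant1$, and symbols with $\#\tau>\#\tau'$. The last condition accommodates both the models of \cite{CFW26} and the \emph{admissible} models, which realise $\bar G$ for $\cI$ \cite[Def. 5.9]{Hai14}. A model is \emph{smooth} if each $(\Pi_z\tau)(y)$ is smooth in $(y,z)$.

We use the following facts about the spaces $\cD^\gamma$ of modelled distributions from \cite{Hai14}. In (H1) and (H2) the model is smooth and of size $1$.
\begin{itemize}
\item[(H1)] (Thm 3.10, Lem. 6.7.) If $F\in\cD^{\gamma-q}(B_{2\ell}(z))$, then $\cR F(y)=(\Pi_yF(y))(y)$ satisfies $|\langle\cR F-\Pi_zF(z),\varphi_z^\ell\rangle|\lesssim\ell^{\gamma-q}\|F\|_{\gamma-q}$.
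\item[(H2)] (Thms 4.7, 4.16.) The elements of $\cD^\gamma$ with values in the span of $\cV$ form an algebra with continuous product. The map $\hat\sigma(U)=\sum_{j<k}\sigma^{(j)}(a)(U-a\one)^j/j!$, where $a=\langle U,\one\rangle$, is bounded on bounded sets by a multiple of $\|\sigma\|_{C_b^k}$. On bounded sets it is Lipschitz, with constant a multiple of $\|\sigma\|_{C_b^{k+1}}$.
\item[(H3)] (Thm 5.14.) If no homogeneity in $\cN$ is an integer, an admissible model defined on a sector containing $\tau\in\cN$ extends to $\cI\tau$, with bounds depending only on the original ones. Here $\Pi_z\cI\tau$ is $\bar G*\Pi_z\tau$ minus its Taylor polynomial at $z$ of degree less than $|\cI\tau|$.
\item[(H4)] (Thm 7.8, in $\cD^{\gamma,0}$.) For admissible models, $\sigma_i\in C_b^{k+1}$ and bounded data there is a unique local solution. It depends continuously on the datum and the model. Its existence time, and its H\"older norms at positive times, are controlled by their norms.
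\end{itemize}
The constants in (H1) and (H2) do not depend on $m$, since \cite{Hai14} allows Banach spaces of symbols. In Section \ref{sec:wn} we use this with $m=\infty$ and $\kappa<1/3$, assuming $\sum_i\|\sigma_i\|_{C_b^3}<\infty$ and smoothness of the model uniformly in the indices.

\paragraph{The renormalised equation.}
For $(a,b)\in\R\times\R^d$, the relations
\begin{equation}\label{UF}
U=a\one+b\cdot X+\cI F,\qquad F=\sum_i\hat\sigma_i(U)\Xi_i
\end{equation}
determine $U(a,b)$ and $F(a,b)$, by induction on the homogeneity. The coefficient of $\tau$ in $F(a,b)$ is a homogeneous polynomial of degree $\deg\tau$ in $b$, whose coefficients are $C_b^1$ functions of $a$. Suppose that $z\mapsto U(u(z),b(z))$ lies in $\cD^\gamma$ for a smooth model. Since $\gamma>1$, we have $\nabla u=b+D(z,u)$, where
\[
D(z,a):=\sum_{|\cI\tau|\leqslant1}\langle F(a,0),\tau\rangle\,(\nabla\Pi_z\cI\tau)(z).
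\]
The equation $\cL u=\cR F$ is therefore \eqref{ren} with
\begin{equation}\label{defF}
\cF(z,a,b):=\big(\Pi_zF(a,b-D(z,a))\big)(z).
\end{equation}
For the models of \cite{CFW26,BCCH21} this is the usual renormalised equation. The function $\cF$ is smooth in $z$ and affine in $b$, with coefficients that are $C_b^1$ in $a$. Hence \eqref{ren} has global classical solutions and obeys the classical comparison principle. Note that $-u$ and $u-a$ solve equations of the same form, with the same model and the same $C_\sigma$.

\paragraph{Scaling.}
Let the model have size at most $K$ on $B_{8L}(z)$, with $L\leqslant1$. Map $B_{8L}(z)$ to $B_8$ by a translation and a parabolic dilation, divide $\Pi\tau$ by $K^{\#\tau}L^{|\tau|}$, and conjugate $\Gamma$ accordingly. The new model has size $1$ on $B_8$. By \eqref{hom} and \eqref{UF}, the equation keeps its form, with $\sigma_i$ replaced by $\mu\sigma_i$, where
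\[
\mu:=KL^\alpha .
\]
We write $\psi^L$ for a function $\psi$ in the new coordinates.

\section{Interior estimate}\label{sec:int}

We call a $C^{2,1}$ function $w$ a \emph{corrector} for $\psi$ if $\cL w=\cF[\psi+w]$. The $C^\gamma$ norm of $\psi$ is the $\cD^\gamma$ norm of its lift $\hat\psi=\psi\one+\nabla\psi\cdot X$. We fix a smooth $\chi$, supported in the interior of $B_3$ and equal to $1$ near $B_2$. In this section the model is smooth and has size at most $K$ on $B_1(z)$.

\begin{proposition}\label{prop:corr}
For every $\Lambda$ there are $c_0,C_0>0$, depending only on $\Lambda,d,\kappa,C_\sigma$, with the following property. Let $KL^\alpha\leqslant c_0$ and let $\psi\in C^{2,1}(B_{3L}(z))$ satisfy $\|\psi^L-\psi(z)\|_{C^\gamma(B_3)}\leqslant\Lambda$. Then $\psi$ has a corrector on $B_{2L}(z)$ with $|w|\leqslant C_0KL^\alpha$.
\end{proposition}

\begin{proof}
Take $c_0\leqslant1/8$, rescale, and shift the $\sigma_i$ so that $\psi(0)=0$. For $W$ in the unit ball of $\cD^\gamma(B_3)$, set
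\[
F:=\mu\hat\chi\sum_i\hat\sigma_i(\hat\psi+W)\Xi_i,\qquad w':=G*\cR F,
\]
where $F$ is extended by zero. By (H2), $\|F\|_{\gamma-q}\lesssim_\Lambda\mu$. By (H1), the compactly supported function $\cR F$ is of order $\mu$ in $C^{-q}$. Since $q<2$, this gives $|w'|\lesssim_\Lambda\mu$ on $B_6$. Lemma \ref{lem:schauder} provides $W'=w'\one+w'_X\cdot X+\cI F$ with norm at most $C_0\mu$ in $\cD^\gamma(B_3)$. For $c_0\leqslant1/C_0$, the map $W\mapsto W'$ preserves the unit ball.

If $m<\infty$, this ball is convex and compact for uniform convergence. The map is continuous for that topology, because the model is smooth, $\cR$ acts pointwise, and $w'_X(y)=\nabla w'(y)-(\nabla\Pi_y\cI F(y))(y)$. Schauder's theorem gives a fixed point. If $m=\infty$, the map is a contraction by (H2), after decreasing $c_0$ in terms of $\sum_i\|\sigma_i\|_{C_b^3}$.

Near $B_2$, the fixed point makes $\hat\psi+W$ satisfy \eqref{UF}, so $\cL w=\cF[\psi+w]$ there. The right hand side is H\"older continuous, and therefore $w\in C^{2,1}$.
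\end{proof}

The next proposition is only needed for uniqueness in Corollary \ref{cor:wn}.

\begin{proposition}\label{prop:diff}
Let $\kappa<1/3$ and $\sum_i\|\sigma_i\|_{C_b^3}<\infty$. There are $c_0,C_0>0$ with the following property. Let $KL^\alpha\leqslant c_0$, and let $w,\bar w\in C^{2,1}(B_{8L}(z))$ be solutions of the equation in \eqref{ren} that are bounded by $10$. Then there is $g\in C^{2,1}(B_{2L}(z))$ with
\[
\cL g=\cL(w-\bar w),\qquad |g|\leqslant C_0KL^\alpha\sup_{B_{8L}(z)}|w-\bar w| .
\]
\end{proposition}

\begin{proof}
Rescale, and let $U,\bar U\in\cD^\gamma(B_8)$ be the lifts of $w,\bar w$ given by \eqref{UF}. For $B_{8\rho}(y)\subset B_8$, let $\|U\|_{y,\rho}$ be the $\cD^\gamma(B_3)$ norm of $U$ after a further rescaling by $\rho$ around $y$. Let $a(\rho)$ be the supremum of $\|U\|_{y,\rho}$ and $\|\bar U\|_{y,\rho}$ over such $y$, and let $b(\rho)$ be that of $\|U-\bar U\|_{y,\rho}$.

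If $y'\in B_{6\rho}(y)$, then $B_{2\rho}(y')\subset B_8$. Hence the rescaled norms on $B_6$ are bounded by $Ca(\rho/4)$ and $Cb(\rho/4)$. Lemma \ref{lem:schauder} and (H2) give
\[
a(\rho)\leqslant10C+\mu\,\Phi(a(\rho/4)),\qquad b(\rho)\leqslant C\|w-\bar w\|+\mu\,\Phi(a(\rho/4))\,b(\rho/4),
\]
with $C\geqslant1$ and an increasing function $\Phi$. As $\rho\downarrow0$ we have $a(\rho)\leqslant10+o(1)$, and $b$ is bounded. For small $\mu$, induction from small to large scales gives $a\leqslant20C$, and then $b\leqslant2C\|w-\bar w\|$. Now take $g=G*\cR\big(\mu\hat\chi\sum_i(\hat\sigma_i(U)-\hat\sigma_i(\bar U))\Xi_i\big)$ and estimate it like $w'$ above.
\end{proof}

\section{Maximum principle}\label{sec:max}

A non-negative, locally Lipschitz function $N$ of $t>0$ and $x\in\T^d$ is \emph{moderate} if
\[
t|\partial_tN|+\sqrt t\,|\nabla N|\leqslant(d+2)N .
\]
This property is preserved by sums, integrals, finite monotone limits and the operation $(N_1^q+N_2^q)^{1/q}$. The following theorem is the rigorous form of \eqref{HJ}. In it, $u$, $K$ and $T$ are as in Theorem \ref{thm:main}.

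\begin{theorem}[Maximum Principle]\label{thm:max}
There is $B=B(d,\kappa,C_\sigma)$ with the following property. Let $T'\leqslant T$. On $(0,2T']\times\T^d$, let $N\geqslant t^{-1/2}\vee K^{1/\alpha}$ be moderate and let $\phi\in C^{2,1}$ satisfy
\[
|\nabla\phi|\leqslant N,\qquad \cL\phi=BKN^q .
\]
If $\limsup_{t\downarrow0}\max_x(u-\phi)(t,x)\leqslant0$, then $u\leqslant\phi$ on $(0,T']\times\T^d$. The same holds for $-u$.
\end{theorem}

Its proof uses a local lemma, valid for any right hand side $\cF$ that is locally Lipschitz in $(u,\nabla u)$.

\begin{lemma}\label{lem:touch}
Let $z=(t,x)$ and $\eta>0$. On $Q_L(z)$, suppose that $\cL u=\cF[u]$, $u\leqslant\phi$ and $L^2\cL\phi\geqslant(6d+3)\eta$. Suppose also that
\begin{equation}\label{psi}
\psi(t',x'):=\phi(t',x')+3\eta L^{-2}\big(|x'-x|^2+t-t'\big)-2\eta
\end{equation}
has a corrector $w$ on $Q_L(z)$ with $|w|\leqslant\eta$. Then $u(z)<\phi(z)$.
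\end{lemma}

\begin{proof}
We have $\cL\psi\geqslant0$, so $\psi+w$ is a supersolution. On the parabolic boundary of $Q_L(z)$ we have $\psi\geqslant\phi+\eta$, hence $\psi+w\geqslant u$. Comparison gives $u(z)\leqslant\psi(z)+w(z)\leqslant\phi(z)-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Suppose not. Then $u-\phi$ attains a positive maximum at some $z=(t,x)$ with $0<t\leqslant T'$. After adding a constant to $\phi$, we have $u\leqslant\phi$ with equality at $z$. Let $L=c/N(z)$ with $c\leqslant1/8$. On $B_{4L}(z)$, the function $N$ differs from $N(z)$ by a factor depending only on $d$. Since $KN^{-\alpha}\leqslant1$, on this ball we have
\[
KL^\alpha\leqslant c^\alpha,\qquad L|\nabla\phi|\leqslant C_dc,\qquad C_d^{-1}Bc^q\,KL^\alpha\leqslant L^2\cL\phi\leqslant C_dBc^2 .
\]

If $|\nabla\phi^L|,|\cL\phi^L|\leqslant1$ on $B_4$, then testing against a spatial bump bounds the oscillation of $\phi^L$ on $B_4$. Interior estimates for the heat operator then bound $\phi^L-\phi(z)$ in $C^\gamma(B_3)$. In that case, for every $\eta\leqslant1$, the function \eqref{psi} satisfies the hypothesis of Proposition \ref{prop:corr} with some $\Lambda=\Lambda(d,\gamma)$.

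Let $c_0,C_0$ correspond to this $\Lambda$, and set $\eta=C_0KL^\alpha$ and $B=(6d+3)C_0C_dc^{-q}$. Since $q<2$, we can fix $c$ so small that $c^\alpha\leqslant c_0$ and that $C_0c^\alpha$, $C_dc$ and $C_dBc^2$ are at most $1$. Lemma \ref{lem:touch} now contradicts $u(z)=\phi(z)$.
\end{proof}

Taking $N=t^{-1/2}+K^{1/\alpha}$ and $\phi$ independent of $x$, we obtain
\begin{equation}\label{flat}
\inf u_0-C(1+K^{2/\alpha}t)\leqslant u(t,x)\leqslant\sup u_0+C(1+K^{2/\alpha}t).
\end{equation}
The same holds from any later starting time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\bar p=\max\{p,q,d/\beta\}$ and $\theta=\beta-d/\bar p$. The hypothesis gives $0\leqslant\theta<\alpha/q$ and $\alpha-\kappa\beta>0$. In particular,
\[
\vartheta:=1-(1+\theta)q/2\in(0,\alpha/2].
\]
Since $B^s_{p,\infty}\subset B^{-\theta}_{\bar p,\infty}\subset C^{-\beta}$, we have $\|\nabla P_tu_0\|_{L^{\bar p}}\lesssim At^{-(1+\theta)/2}$ for all $t>0$, and $\|P_tu_0\|\lesssim At^{-\beta/2}$ for $t\leqslant1$. We work on $(0,2T_\star]$, with $c\leqslant1/2$ to be fixed, and use the norm $[n]:=\sup_tt^{(1+\theta)/2}\|n(t)\|_{L^{\bar p}}$.

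\emph{Step 1: the weight.} Let $\omega_t(x)=t^{-d/2}(1+|x|^2/t)^{-(d+1)/2}$. With convolutions over $\R^d$, define
\begin{align*}
n_0(t)&:=C_d\int_0^\infty\Big(\frac rt\wedge\frac tr\Big)\,\omega_t*|\nabla P_ru_0|\,\frac{dr}r,\\
\cS n(t)&:=t^{-\frac12}\int_0^{2T_\star}\Big(1\wedge\frac tr\Big)\,\omega_t*n(r)^q\,dr .
\end{align*}
Both are moderate, because their kernels are. As $\theta<1$, we have $[n_0]\lesssim A$. For $r\in[t/4,t/2]$ we have $|\nabla P_tu_0|\lesssim\omega_t*|\nabla P_ru_0|$, so $|\nabla P_tu_0|\leqslant n_0(t)$ if $C_d$ is large.

Next, $\|n(r)^q\|_{L^{\bar p/q}}\leqslant[n]^qr^{\vartheta-1}$. Young's inequality therefore gives
\begin{equation}\label{young}
\|\sqrt t\,\cS n(t)\|_{L^\rho}\lesssim t^{\vartheta-\frac d2(\frac q{\bar p}-\frac1\rho)}[n]^q,\qquad \bar p/q\leqslant\rho\leqslant\infty .
\end{equation}
For $\rho=\bar p$ this says that $[\cS n]\lesssim T_\star^{(\alpha-\kappa\beta)/2}[n]^q$.

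Let $C'=C'(d)$ be the constant in \eqref{duh} below, and set $n_{j+1}=n_0+C'BK\cS n_j$. This sequence increases. If $c$ is small, then $[n_j]\leqslant2[n_0]$ for all $j$, by the definition of $T_\star$. The limit $n$ is moderate and satisfies
\[
n=n_0+C'BK\cS n,\qquad [n]\lesssim A .
\]

\emph{Step 2: the barrier.} For any moderate $n$ with $[n]<\infty$, the function $J(t)=\int_0^tP_{t-r}n(r)^q\,dr$ satisfies
\begin{equation}\label{duh}
t^{-1/2}J+|\nabla J|\leqslant C'\cS n .
\end{equation}
Indeed, for $r\leqslant t/2$ the kernels of $t^{-1/2}P_{t-r}$ and $\nabla P_{t-r}$ are bounded by a multiple of $t^{-1/2}\omega_t$. For $r\in[t/2,t]$, the ratio $n(r,y)/n(t,x)$ and its inverse are at most $Ce^{C|x-y|/\sqrt t}$. These times therefore contribute at most $C\sqrt t\,n(t,x)^q\lesssim\cS n(t,x)$.

Now set
\[
N=(n^q+t^{-q/2})^{1/q},\qquad \phi=P_tu_0+BK\big(J+\tfrac2\alpha t^{\alpha/2}\big).
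\]
Then $N$ is moderate, $N\geqslant t^{-1/2}\geqslant K^{1/\alpha}$, and $\cL\phi=BKN^q$ holds classically. Moreover $|\nabla\phi|\leqslant n_0+C'BK\cS n=n\leqslant N$, and $\phi\geqslant P_tu_0$. Apply Theorem \ref{thm:max} to $u$, and to $-u$ with $-u_0$ in place of $u_0$. This gives
\[
|u(t)-P_tu_0|\lesssim K\big(\sqrt t\,\cS n(t)+t^{\alpha/2}\big),\qquad t\leqslant T_\star .
\]

\emph{Step 3: conclusion.} Estimate \eqref{young} with $\rho=\bar p/q$ yields \eqref{trace}. With $\rho=\infty$ it yields, for $t\leqslant T_\star$,
\[
\|u(t)-P_tu_0\|\lesssim KA^qt^{\frac{\alpha-q\beta}2}+Kt^{\frac\alpha2}\lesssim At^{-\frac\beta2}+1 .
\]
This proves \eqref{main} up to time $T_\star$. For later times we apply \eqref{flat} from time $T_\star$ and use
\[
AT_\star^{-\beta/2}\lesssim(K^\beta A^\alpha)^{\frac1\alpha}+(K^\beta A^\alpha)^{\frac1{\alpha-\kappa\beta}}\lesssim1+(K^\beta A^\alpha)^{\frac1{\alpha-\kappa\beta}}.\qedhere
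\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:Lp} and \ref{cor:ex}]
For $p=\infty$, Corollary \ref{cor:Lp} follows from \eqref{flat}. For $p<\infty$ we use $L^p\subset B^0_{p,\infty}$ and $\beta=d/p$. The condition $p>p_c$ means $\kappa\beta<\alpha$. The other condition in $\beta_c$ is trivial if $p\geqslant q$. If $p<q$, it follows from $q\beta=\beta+\kappa\beta<d+\alpha$.

For Corollary \ref{cor:ex}, (H4) and \eqref{flat} show that solutions with bounded data are global for the limiting model. They inherit \eqref{main} and \eqref{trace}. The solutions with data $P_{1/j}u_0$ are thus uniformly bounded on compact sets of positive times, and equicontinuous there by (H4). Any limit point satisfies both estimates, and is a solution for positive times by the continuity in (H4).
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The hypotheses of Theorem \ref{thm:sharp} are in force. We first show that a bounded model can exert a prescribed force of order $|\nabla v|^q$ along a profile $v$. Below, $\lambda$ is the wavelength of the noise and $\ell$ is the scale on which $\nabla v$ varies.

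\begin{proposition}\label{prop:res}
Let $I=[t_0,t_1]$ have length at most $1$. Let $0<\lambda\leqslant\ell\leqslant1$ be smooth functions on $I$ with $|\dot\lambda|\lesssim\lambda\ell^{-2}$, and let $v,f$ be smooth on $I\times\T^d$. Assume the following, for some $\epsilon>0$.
\begin{enumerate}
\item[(a)] Everywhere, $\cL v\leqslant f$ and $|\cL v|\lesssim\lambda^{-q}$. If $\kappa>1/2$, also $\lambda|\nabla v|\lesssim1$.
\item[(b)] On the support of $f$ we have $\lambda|\nabla v|\gtrsim1$ and $\lambda/\ell\leqslant\lambda^\epsilon$. There, both $\Phi=\lambda\nabla v$ and $\Phi=\lambda^qf$ satisfy $|\nabla^j\Phi|\lesssim_j\ell^{-j}$ for $j\geqslant0$ and $|\partial_t\Phi|\lesssim\ell^{-2}$.
\item[(c)] On the support of $f$, $\lambda$ is sufficiently small.
\end{enumerate}
Then there is a smooth admissible model of size at most $C$ on $\R\times\T^d$ such that every solution with smooth datum $u(t_0)\geqslant v(t_0)$ satisfies
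\[
\min u(t_0+1)\geqslant\min v(t_1)-C-C\int_IE\,dt,\qquad E:=\lambda^{-2\kappa}+\lambda^{-\kappa}\ell^{-1}.
\]
The constant $C$ and the smallness in (c) depend only on $d,\kappa,\sigma,\epsilon$ and the implicit constants above.
\end{proposition}

\begin{proof}
Let $h$ be $\sigma$ minus its mean, normalised so that $\sigma h$ has mean one. Let $H$ be periodic with $-H''=\sigma h-1$. For a constant $B'$ to be chosen, set
\[
\tilde v=v-1-B'\int_{t_0}^tE,\qquad \xi=f\,h(\tilde v),\qquad g=\frac f{|\nabla v|^2},\qquad \underline u=\tilde v+gH(\tilde v).
\]

\emph{The model.} Clearly $|\xi|\lesssim\lambda^{-q}$. Let $h_j$ be the $j$-th mean-zero periodic primitive of $h$, and let $\mathbf e=\nabla v/|\nabla v|^2$. For any smooth $a$ supported in the support of $f$,
\[
a\,h_j(\tilde v)=\operatorname{div}\big(a\,\mathbf e\,h_{j+1}(\tilde v)\big)-\operatorname{div}(a\,\mathbf e)\,h_{j+1}(\tilde v).
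\]
By (b), the amplitude gains a factor $\lambda$ in the first term and a factor $\lambda/\ell\leqslant\lambda^\epsilon$ in the second. Apply this identity repeatedly to all terms carrying fewer than two outer derivatives. After finitely many steps,
\[
\xi=\xi^{(0)}+\operatorname{div}\xi^{(1)}+\operatorname{div}\operatorname{div}\xi^{(2)},\qquad |\xi^{(0)}|,|\xi^{(1)}|\lesssim1,\quad|\xi^{(2)}|\lesssim\lambda^\alpha .
\]
Testing $\xi(t)$ at a spatial scale $\rho\in[\lambda,1]$ thus gives $O(\rho^{-1}+\lambda^\alpha\rho^{-2})=O(\rho^{-q})$. For $\rho\leqslant\lambda$, the same bound follows from $|\xi|\lesssim\lambda^{-q}$. Hence $\|\xi(t)\|_{C^{-q}}\lesssim1$, uniformly in $t$ and $B'$.

Extend $\lambda$ by constants outside $I$. Extend $\xi$ smoothly and cut it off so close to $I$ that both bounds persist. Lemma \ref{lem:lift} provides a model of bounded size with
\begin{equation}\label{count}
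|\cF(z,a,b)-\sigma(a)\xi(z)|\lesssim\lambda^{-2\kappa}\big(1+\one_{\kappa>1/2}\,\lambda|b|\big),
\end{equation}
with constants independent of $B'$.

\emph{The subsolution.} By (b), $|g|+\ell|\nabla g|+\ell^2|\cL g|\lesssim\lambda^\alpha$. By (c), we may assume that $|gH|,|gH'|\leqslant1/2$. With $H$ and its derivatives evaluated at $\tilde v$,
\begin{align*}
\cL\underline u&=(1+gH')(\cL v-B'E)+H\cL g-2H'\nabla g\cdot\nabla v-fH''\\
&\leqslant\cL v-f+\sigma(\tilde v)\xi-(B'/2-C)E .
\end{align*}
Moreover $|\sigma(\underline u)-\sigma(\tilde v)||\xi|\lesssim\lambda^{\alpha-q}=\lambda^{-2\kappa}$, and $\lambda|\nabla\underline u|\lesssim1$ if $\kappa>1/2$. By (a) and \eqref{count}, we get $\cL\underline u\leqslant\cF[\underline u]$ once $B'$ is large. As $\underline u(t_0)\leqslant v(t_0)$, comparison gives $u(t_1)\geqslant\underline u(t_1)$. The lower bound in \eqref{flat} covers the remaining time.
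\end{proof}

In both applications below, time is shifted at the end so that $t_0$ becomes $0$.

\subsection{A spreading droplet}

Fix a smooth, compactly supported $\zeta\geqslant-1$ on $\R^d$, with $\zeta=1$ on $\{|x|\leqslant2\}$ and $\int\zeta=0$.

\begin{lemma}\label{lem:drop}
There is a constant $B_0$ with the following property. For large $M$, set $R_0=B_0^{1/q}M^{-\kappa/\alpha}$. Then there is a smooth admissible model, of size bounded independently of $M$, for which the datum $M\zeta(\cdot/R_0)$ leads to $\min u(1)\geqslant M/2$.
\end{lemma}

\begin{proof}
Set
\[
\lambda=(t/M)^{1/q},\qquad R=M\lambda,\qquad \ell=\frac{\lambda^\kappa}{10}=\frac t{10R},\qquad t_0=B_0M^{-2\kappa/\alpha},
\]
with $B_0\geqslant1$, and define $t_1$ by $R(t_1)=8(\pi\sqrt d+1)$. Then $R(t_0)=R_0$ and $t_1\sim M^{-\kappa}$. On $[t_0,t_1]$ we have $\lambda\lesssim1/M$ and $R/\sqrt t\geqslant B_0^{\alpha/(2q)}$, so that $\ell\leqslant\sqrt t$.

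For $j\in\Z^d$ let $r_j=(|x-2\pi j|^2+t)^{1/2}$, and let $r_\infty=2R$. With $j$ ranging over $\Z^d\cup\{\infty\}$, define
\[
\Psi=-\ell\log\sum_je^{-r_j/\ell},\qquad \pi_j=e^{(\Psi-r_j)/\ell},\qquad \Sigma=-\sum_j\pi_j\log\pi_j .
\]
The $\pi_j$ sum to one. Since $\ell\leqslant1$ and $r_j$ grows linearly in $|j|$, we have $\Sigma\lesssim1$ and $\min_jr_j-C\ell\leqslant\Psi\leqslant\min_jr_j$. Differentiating,
\begin{gather*}
\nabla\Psi=\sum_j\pi_j\nabla r_j,\qquad \partial_t\Psi=\sum_j\pi_j\partial_tr_j-\dot\ell\,\Sigma,\\
\Delta\Psi=\sum_j\pi_j\Delta r_j-\frac1\ell\sum_j\pi_j|\nabla r_j-\nabla\Psi|^2 .
\end{gather*}
We have $|\nabla^ir_j|\lesssim\ell^{1-i}$ for $i\geqslant1$, $0\leqslant\partial_tr_j\lesssim\ell^{-1}$ and $|\partial_t\nabla r_j|\lesssim\ell^{-2}$. Further differentiation therefore gives $|\nabla^{i+1}\Psi|\lesssim\ell^{-i}$ and $|\partial_t\nabla\Psi|\lesssim\ell^{-2}$.

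For a large constant $C_*=C_*(d,\kappa)$, let
\[
v=M-e(t)-\frac\Psi\lambda,\qquad e(t)=C_*\Big(\frac{\sqrt{t_0}}{\lambda(t_0)}+\int_{t_0}^t\frac{dr}{\lambda(r)\sqrt r}\Big).
\]
Since $q<2$, we have $e\lesssim M\sqrt{t_0}/R_0=MB_0^{-\alpha/(2q)}$. We fix $B_0$ so that $e\leqslant M/8$. Next,
\[
\lambda\cL v=-\frac{C_*}{\sqrt t}+\frac\Psi{qt}-\partial_t\Psi+\Delta\Psi=O(\ell^{-1}),
\]
so $|\cL v|\leqslant\Lambda\lambda^{-q}$ for some constant $\Lambda$. Using $\Psi\leqslant r_j\wedge2R$, $\partial_tr_\infty=2R/(qt)$ and $\Delta r_j\leqslant d/\sqrt t$, we also get
\[
\lambda\cL v\leqslant\frac{C-C_*}{\sqrt t}+\sum_{j\in\Z^d}\pi_j\Big(\frac{r_j\wedge2R}t-\frac{|\nabla r_j-\nabla\Psi|^2}\ell\Big).
\]

Suppose that $|\nabla\Psi|\leqslant1/4$. If $|x-2\pi j|\leqslant\sqrt t$, the bracket is at most $2/\sqrt t$. Otherwise $|\nabla r_j|\geqslant1/\sqrt2$, so $|\nabla r_j-\nabla\Psi|^2\geqslant1/5=2R\ell/t$ and the bracket is not positive. Hence $\cL v\leqslant0$ at such points, provided that $C_*$ is large.

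Let $\chi_0\geqslant0$ be smooth, vanishing on the ball of radius $1/8$ and equal to $1$ outside that of radius $1/4$. For large $M$, Proposition \ref{prop:res} applies with $f=\Lambda\lambda^{-q}\chi_0(\nabla\Psi)$ and $\epsilon=\alpha/2$. For $x\in[-\pi,\pi]^d$,
\[
v(t_0,x)\leqslant M-M\big(|x|/R_0\wedge2\big)\leqslant M\zeta(x/R_0),\qquad v(t_1,x)\geqslant3M/4 .
\]
Finally $2\kappa<q$, so $\int E\lesssim t_1\lambda(t_1)^{-2\kappa}\lesssim M^\kappa=o(M)$.
\end{proof}

The datum in Lemma \ref{lem:drop} has $L^p$ norm $CMR_0^{d/p}$. Since $\int\zeta=0$, its Littlewood--Paley blocks with $2^jR_0\leqslant1$ are $O(MR_0^{d+1}2^{j(d+1-d/p)})$ in $L^p$. The higher blocks decay rapidly in $2^jR_0$. For $\beta\leqslant d+1$, its $B^s_{p,\infty}$ norm is therefore at most
\[
CMR_0^\beta\sim M^{(\alpha-\kappa\beta)/\alpha}.
\]
As $\beta_c<d+1$, this proves part ii of Theorem \ref{thm:sharp} and the statement on $L^p$ in part i. It also proves part i when $\beta_c=\alpha/\kappa$, since by embedding it suffices to treat $\beta=\beta_c$.

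\subsection{Creation of mass}

Now suppose that $\beta=\beta_c<\alpha/\kappa$. Let $\nu=0$ if $p\geqslant q$ and $\nu=d$ otherwise, and set $b=(\alpha+\nu)/q$. In both cases $b<\alpha/\kappa$, which is equivalent to $\nu<b$. If $\nu=d$, this forces $\kappa<1/2$. For a large integer $J$, let $\delta=4^{-J}$ and
\[
\phi_0=\sum_{j\geqslant J}2^{jb}\cos(2^jx_1)\quad(\nu=0),\qquad \phi_0=\sum_{j\in\Z^d\setminus\{0\}}|j|^{b-d}e^{ij\cdot x}\quad(\nu=d).
\]
These distributions are bounded in $B^s_{p,\infty}$, uniformly in $J$. On $I=[\delta^2,1/2]$ set $\phi=P_t\phi_0$, $\ell=\sqrt t$ and $\lambda=t^{(1+b)/2}$, so that $\lambda^{-q}=t^{-1-\nu/2}$.

Heat kernel estimates give $\|\nabla^j\phi(t)\|_{L^r}\lesssim t^{-(j+b)/2+\nu/(2r)}$ for $j\geqslant0$ and $r\in[1,\infty]$. Parseval's identity gives $\|\lambda\nabla\phi(t)\|_{L^2}^2\gtrsim t^{\nu/2}$ for $t\leqslant\delta$. Comparing this with the bounds for $r=1$ and $r=\infty$, we find $c>0$ such that, for $t\leqslant\delta$,
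\begin{equation}\label{level}
t^{\nu/2}\lesssim|\{\lambda|\nabla\phi|\geqslant2c\}|\leqslant|\{\lambda|\nabla\phi|\geqslant c\}|\lesssim t^{\nu/2}.
\end{equation}

Let $\chi_0\geqslant0$ be smooth, vanishing on the ball of radius $c$ and equal to $1$ outside that of radius $2c$. Let $\chi_1$ be a cut-off supported in $[\delta^2,\delta]$ and equal to $1$ on $[2\delta^2,\delta/2]$, with $t|\dot\chi_1|\lesssim1$. Define
\[
f=\chi_1\lambda^{-q}\chi_0(\lambda\nabla\phi),\qquad w(t)=\int_{\delta^2}^tP_{t-r}f(r)\,dr,\qquad v=\phi+w .
\]
Then $|\nabla^jf|\lesssim t^{-1-(\nu+j)/2}$, and $\|f(t)\|_{L^1}\lesssim1/t$ by \eqref{level}. Splitting the integral at $t/2$ gives, for $t\leqslant\delta$,
\[
|\nabla^jw|\lesssim Jt^{-(\nu+j)/2}\leqslant J2^{-J(b-\nu)}\,t^{-(b+j)/2}.
\]
The prefactor tends to zero as $J\to\infty$. Together with $\cL v=f$, this verifies (b) and (c) of Proposition \ref{prop:res}, with $\epsilon=b/(1+b)$. It also verifies (a), except for the gradient bound at times $t\geqslant\delta$.

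That bound is only required if $\kappa>1/2$, and then $\nu=0$. In this case $w$ depends on $x_1$ alone and has period $2\pi\sqrt\delta$. Hence $|\nabla w(t)|\lesssim e^{-t/\delta}\lambda(\delta)^{-1}\lesssim\lambda(t)^{-1}$ for $t\geqslant\delta$.

Since $\kappa(1+b)<1$, we have $\int_IE\lesssim1$. By \eqref{level}, $\iint f\gtrsim J$, so $v(1/2)\geqslant c'J-C$. Proposition \ref{prop:res} with the data $P_{\delta^2}\phi_0$ completes the proof of part i.

\subsection{Constant counterterms}

Let $\kappa<1/3$. With $V=\bar G*\xi$, each model constructed above has
\[
\Pi_z(\Xi\cI\Xi)=(V-V(z))\xi+c_*
\]
for a bounded smooth function $c_*$. We generate $c_*$ by fast oscillations, a device used in the support theorem of Chouk and Friz \cite{CF18}. Take $C>\|c_*\|$, $a=(C+c_*)^{1/2}$ and $\zeta_j=\sqrt2\,ja\cos(jx_1)$. On compact sets, $\zeta_j\to0$ in $C^{-q}$, and
\[
V_j:=\bar G*\zeta_j=\sqrt2\,j^{-1}a\cos(jx_1)+O(j^{-2})
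\]
tends to zero in $C^\alpha$.

The mixed terms $(V_j-V_j(z))\xi$ and $(V-V(z))\zeta_j$ tend to zero in the norm of order $-2\kappa$, because $\xi$ and $V$ are smooth. So do $V_j\zeta_j-a^2$ and $V_j(z)\zeta_j$, because they are bounded and tend to zero weakly, uniformly in $z$. Hence the canonical lifts of $\xi+\zeta_j$, renormalised by the constant $C$, converge to the given model. By (H4) the solutions converge, and it suffices to take $j$ large. This completes the proof of Theorem \ref{thm:sharp}.\qed

\section{Spatial white noise in two dimensions}\label{sec:wn}

Fix a small $\kappa<1/3$. We write $u=u_\eps$, and $\cF$ denotes the right hand side of \eqref{wn}. All deterministic constants are independent of $\eps$.

\paragraph{Absorbing a profile into the model.}
Multiply $w\mapsto\sigma(a+w)$ by a cut-off and expand it in a Fourier series on $[-20,20]$. The coefficients decay rapidly, uniformly in $a$, so we may write
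\[
\sigma(a+w)=\sum_{j\geqslant1}a_j(a)\sigma_j(w)\quad\text{for }|w|\leqslant11,
\]
with $\sum_j\|\sigma_j\|_{C_b^3}<\infty$ and $\|a_j\|_{C_b^r}\lesssim_r1/j$ for all $r$.

For a smooth, deterministic, spatially periodic $\Theta$, set $\xi_j=a_j(\Theta)\xi_\eps$ and $V_j=\bar G*\xi_j$. Consider the admissible model over these noises with
\begin{equation}\label{modul}
\Pi_z(\Xi_i\cI\Xi_j)=(V_j-V_j(z))\xi_i-C_\eps a_i(\Theta)a_j(\Theta).
\end{equation}
Let $K_\Theta$ be its size on $[-1,2]\times\T^2$. With the coefficients $\sigma_j$, its non-linearity \eqref{defF} is
\begin{equation}\label{same}
\cF^\Theta[w]=\cF[\Theta+w]\qquad\text{wherever }|w|\leqslant10 .
\end{equation}

\paragraph{A finite family of profiles.}
The caloric polynomials of parabolic degree at most $n$ form a space of dimension at most $(n+1)^2$. Equip it with the supremum norm on $B_{10}$, and choose a $1$-net of its ball of radius $2^{n+2}$ with at most $e^{Cn^3}$ elements. Multiply each element by a fixed cut-off, equal to $1$ on $B_9$ and supported in $B_{19/2}$. Rescale the result to $B_{10L}(z_0)$ and periodise it. Here $L\in[2^{-n},1/10]$ is dyadic, and $z_0\in L^2\Z\times L\Z^2$ lies in $[0,2]\times[-4,4]^2$.

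This gives a family $\mathcal P_n$ of at most $e^{Cn^3}$ functions, with parabolic Lipschitz constants $O(4^n)$. By Lemma \ref{lem:stoch} and Markov's inequality, each $\Theta\in\mathcal P_n$ satisfies $\mathbb P(K_\Theta>yn^{3/2})\leqslant e^{-cy^2n^3}$ for all large $y$. A union bound shows that
\[
Y=Y_\eps:=2\vee\sup_{n\geqslant4}\max_{\Theta\in\mathcal P_n}n^{-3/2}K_\Theta
\]
has Gaussian tails, uniformly in $\eps$.

Let $A\geqslant2+\|u_0\|_{C^{-\theta}}$ and $h=P_tu_0$. For a large constant $C_\star$, define
\[
n(t)=C_\star\log(AY/t),\qquad K(t)=3Yn(t)^{3/2},\qquad N(t)=t^{-1/2}+K(t)^{1/\alpha}.
\]

\begin{lemma}\label{lem:net}
Let $c$ be small, and let $C_\star$ be large in terms of $c,\theta,\kappa$. Let $z=(t,x)$ and $0<r\leqslant t\leqslant1$. Let $L\in(\frac c{2N(r)},\frac c{N(r)}]$ be dyadic, and let $a$ be a constant with $|a|\leqslant2^{n(r)}$. Then there is a profile $\Theta$ with $K_\Theta\leqslant K(r)$ such that $\cL\Theta=0$ and $|h+a-\Theta|\leqslant2$ on $B_{8L}(z)$.
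\end{lemma}

\begin{proof}
Let $n=\lceil n(r)\rceil$. For large $C_\star$ we have $L\geqslant2^{-n}$. We may assume that $x\in[-\pi,\pi]^2$, and we choose a grid point $z_0\in B_L(z)$.

The function $h$ extends holomorphically to $\{|t'-t|\leqslant t/4,\ |x'-x|\leqslant\sqrt t\}$. There $|h|\lesssim\|P_{t/2}u_0\|\lesssim At^{-\theta/2}$, so $|h|\leqslant2^n$ for large $C_\star$. As $L\leqslant c\sqrt t$, we can apply Cauchy's estimate on $\{|\zeta|\leqslant2\}$ to $\zeta\mapsto h(z_0+(\zeta^2t',\zeta x'))$, for any $(t',x')\in B_{10L}$. It shows that the part of parabolic degree $j$ in the Taylor series of $h$ at $z_0$ is at most $2^{n-j}$ on $B_{10L}(z_0)$. Each such part is caloric.

The Taylor polynomial of degree $n$ of $h+a$ is thus caloric, within distance $1$ of $h+a$, and bounded by $2^{n+2}$. The nearest element of the net provides $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wn}]
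Let $e(t)=B\int_0^tK(r)N(r)^q\,dr$. For $r\leqslant t\leqslant1$ we have $K(r)\leqslant K(t)(1+\log(t/r))^{3/2}$, and therefore
\begin{equation}\label{ebound}
e(t)\lesssim Bt^{\alpha/2}K(t)^{2/\alpha}.
\end{equation}
We claim that $\|u(t)-h(t)\|\leqslant e(t)$ for $t\leqslant1$. We choose $B$ and $c$ first, and then $C_\star$ so large that Lemma \ref{lem:net} holds and $1+e(t)\leqslant2^{n(t)}$.

Let $\iota\in(0,1]$ and $\phi=h+\iota+e$. Suppose that $u$ first touches $\phi$ at $z=(t,x)$, where necessarily $t>0$. Take $L$ and $\Theta$ from Lemma \ref{lem:net} with $r=t$ and $a=\iota+e(t)$. On $B_{8L}(z)$, the functions $K$ and $N$ vary by a factor independent of $C_\star$. On this ball,
\[
K(t)L^\alpha\leqslant c^\alpha,\qquad Bc^qK(t)L^\alpha\lesssim L^2\cL\phi=L^2\dot e\lesssim Bc^2 .
\]
Moreover, $\phi-\Theta$ is the sum of $e-e(t)$ and a caloric function bounded by $2$.

As in the proof of Theorem \ref{thm:max}, we take $\eta=C_0K(t)L^\alpha$, let $B$ be a large multiple of $c^{-q}$, and then take $c$ small. With $\psi$ as in \eqref{psi}, Proposition \ref{prop:corr} applies to $\psi-\Theta$ and the model \eqref{modul}, with a fixed $\Lambda$. It gives a corrector $w$ with $|w|\leqslant\eta$, and $|\psi-\Theta+w|\leqslant10$ on $Q_L(z)$. By \eqref{same}, $w$ is a corrector for $\psi$ in the original equation. This contradicts Lemma \ref{lem:touch}.

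Letting $\iota\downarrow0$ gives the upper bound, and the lower bound is symmetric. For $\kappa$ small in terms of $\delta$, the claim and \eqref{ebound} prove the theorem with $Z_\eps=CY_\eps^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wn}]
\emph{Step 1: stability.} Let $u_0,\bar u_0$ be bounded data with $C^{-\theta}$ norms at most $A-2$ and $\|u_0-\bar u_0\|\leqslant1$. Choose $T_0=T_0(\theta,A,Y)\leqslant1$ with $e(T_0)\leqslant1/4$. We claim that
\begin{equation}\label{stab}
\mathsf D:=\sup_{t\leqslant T_0}\|u(t)-\bar u(t)\|\leqslant2\|u_0-\bar u_0\|.
\end{equation}
We may assume that $\mathsf D>0$, and that the constants $c_0,C_0$ used above also serve in Proposition \ref{prop:diff}.

For $z=(t,x)$ with $0<t<T_0$, take $L$ and $\Theta$ from Lemma \ref{lem:net} with $a=0$ and $r=\hat t:=t\wedge(T_0-t)$. On $B_{8L}(z)$, the functions $u-\Theta$ and $\bar u-\Theta$ are bounded by $4$ and solve $\cL w=\cF^\Theta[w]$.

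Regard $u-\bar u$ as a solution of the heat equation with the fixed source $\cL(u-\bar u)$. For that equation, the function $g$ from Proposition \ref{prop:diff} is a corrector for every $\psi$, and it is bounded by $\eta=C_0K(\hat t)L^\alpha\mathsf D$. By Lemma \ref{lem:touch}, $\pm(u-\bar u)$ cannot touch
\[
\|u_0-\bar u_0\|+\iota+B\mathsf D\int_0^tK(\hat r)N(\hat r)^q\,dr
\]
before time $T_0$, for any $\iota>0$. Hence $\mathsf D\leqslant\|u_0-\bar u_0\|+2e(T_0)\mathsf D$, which gives \eqref{stab}.

\emph{Step 2: passage to the limit.} The models for \eqref{wn} converge in probability \cite[Sec. 10.4]{Hai14}, hence almost surely along a sequence. By Fatou's lemma, $Y_\eps$ is almost surely bounded along a random subsequence. By (H4), Theorem \ref{thm:wn} and \eqref{stab} then hold for the limiting equation with bounded data. They hold for all $\theta$ on the same event, because $Y$ does not depend on $\theta$. They also hold from any starting time, because the equation is autonomous.

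A convergent sequence in $\cD'(\T^2)$ is bounded in some $C^{-\theta}$. Existence therefore follows by compactness, as for Corollary \ref{cor:ex}.

Now let $u$ be any solution for positive times with $u(t)\to u_0$ in $\cD'$. Apply Theorem \ref{thm:wn} from times $t_j\downarrow0$ and pass to the limit. This gives $\|u(t)-P_tu_0\|\to0$ as $t\downarrow0$. Two such solutions thus satisfy $\|u(t_j)-\bar u(t_j)\|\to0$. By \eqref{stab}, applied from time $t_j$, they agree on an initial interval, and hence for all times. Continuity in the datum follows from the same compactness argument and uniqueness.
\end{proof}

\appendix

\section{Integration and extension of models}

The first lemma is a variant of the Schauder estimates in \cite[Thm 5.12]{Hai14} and \cite[Lem. 2.11]{MW20}.

\begin{lemma}\label{lem:schauder}
Let a smooth model have size $1$ on $B_8$. Let $F\in\cD^{\gamma-q}(B_6)$ take values in the span of $\cN$, and let $w$ be continuous with $\cL w=\cR F$ on $B_6$. Set $w_X(z)=\nabla(w-\Pi_z\cI F(z))(z)$. Then $W=w\one+w_X\cdot X+\cI F$ satisfies
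\[
\|W\|_{\cD^\gamma(B_3)}\lesssim\sup_{B_6}|w|+\|F\|_{\cD^{\gamma-q}(B_6)} .
\]
\end{lemma}

\begin{proof}
Normalise the right hand side to $1$. Let $F_-$ be the part of $F$ of homogeneity at most $q-2$, so that $\cI F=\cI F_-$. All other homogeneities exceed $\gamma-2$, and therefore $F_-$ is bounded in $\cD^{\gamma-2}$.

For $z\in B_3$, set $w_z=w-\Pi_z\cI F(z)$ and $f_z=\cL w_z$. Up to a bounded function,
\[
f_z=(\cR F-\Pi_yF(y))+\Pi_y(F-F_-)(y)+\Pi_y\big(F_-(y)-\Gamma_{yz}F_-(z)\big).
\]
By (H1), $|\langle f_z,\varphi_y^\ell\rangle|\lesssim\ell^{-q}(\ell+|y-z|)^{\gamma-2+q}$ for $y\in B_{1/2}(z)$ and $\ell\leqslant1$. Consequently,
\[
|\partial^jG_n*f_z(y)|\lesssim2^{-n(\alpha-|j|)}(2^{-n}+|y-z|)^{\gamma-\alpha}.
\]

On $B_{1/2}(z)$ we have $w_z=\sum_nG_n*f_z+S*w_z$, and the last term has bounded derivatives. Taking $y=z$ and $|j|=1$ gives $|w_X(z)|\lesssim1$. Now let $\rho=|y-z|$ and $(t',x')=y-z$. We use Taylor's formula for the terms with $2^{-n}\geqslant\rho$, and estimate the others directly. This gives
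\begin{align*}
|w_z(y)-w_z(z)-w_X(z)\cdot x'|
&\lesssim\sum_{2^{-n}\geqslant\rho}\rho^22^{n(2-\gamma)}\\
&\quad+\sum_{2^{-n}<\rho}\big(2^{-n\alpha}\rho^{\gamma-\alpha}+\rho\,2^{-n(\gamma-1)}\big)\lesssim\rho^\gamma .
\end{align*}
In other words, $|w(y)-(\Pi_zW(z))(y)|\lesssim\rho^\gamma$.

This is the required bound on the $\one$-component of $W(y)-\Gamma_{yz}W(z)$. The components along $\cI\tau$ are controlled by $F_-\in\cD^{\gamma-2}$. For $\rho\leqslant1/4$, the same estimate at the two base points shows that $\Pi_y(W(y)-\Gamma_{yz}W(z))=O(\rho^\gamma)$ on $B_\rho(y)$. The remaining $X$-component is therefore $O(\rho^{\gamma-1})$. Larger distances are covered by the bound on $\sup|W|$.
\end{proof}

The second lemma is a quantitative form of the extension argument of Lyons and Victoir \cite{LV07}, see also \cite[Prop. 4.11]{Hai14}. We need to keep track of the size of the counterterms.

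\begin{lemma}\label{lem:lift}
Let $2/\alpha\notin\N$ and $m=1$. Let $\lambda:\R\to(0,1]$ be bounded away from zero, with $|\lambda(t)^2-\lambda(t')^2|\lesssim|t-t'|$. Let $\xi$ be smooth and spatially periodic, with $|\xi|\lesssim\lambda^{-q}$ and $\|\xi\|_{C^{-q}}\lesssim1$. Then $\xi$ has a smooth admissible lift of size $O(1)$ which satisfies \eqref{count}. The constants do not depend on $\inf\lambda$.
\end{lemma}

\begin{proof}
By \eqref{hom}, no homogeneity in $\cN$ is an integer. Regard $\lambda$ as a function of $z$, and fix $c<1$ such that $\lambda$ varies by at most a factor $2$ on $B_{c\lambda(z)}(z)$. We construct $\Pi\tau$ for $\tau\in\cN$ by induction on $\#\tau$ and then on $\deg\tau$, together with the bound
\begin{equation}\label{diag}
|c_\tau(z)|\lesssim\lambda(z)^{|\tau|},\qquad c_\tau(z):=(\Pi_z\tau)(z).
\end{equation}
After each step we extend the model to $\cI\tau$ by (H3), and multiplicatively within $\cV$.

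Set $\Pi_z\Xi=\xi$. If $\tau=X_j\bar\tau$, set $\Pi_z\tau=(\Pi_zX_j)\Pi_z\bar\tau$, so that $c_\tau=0$. For any other $\tau$, the element $\Gamma_{yz}\tau$ is already determined, and $\Gamma_{yz}\tau-\tau$ involves only earlier symbols. Put
\[
F_z(y)=\big(\Pi_y(\Gamma_{yz}\tau-\tau)\big)(y).
\]
Then $F_z(z)=0$ and $F_z-F_y=\Pi_y(\Gamma_{yz}\tau-\tau)$. Thus $\Pi_z\tau:=F_z+c_\tau$ satisfies the algebraic requirement for any function $c_\tau$. By \eqref{diag} for the earlier symbols, $|F_z|\lesssim\lambda(z)^{|\tau|}$ on $B_{c\lambda(z)}(z)$.

Let $\rho$ be an even mollifier supported in $B_{1/2}$, and let $\rho_n$ be its rescaling to scale $2^{-n}$. Set $\psi_{-1}=\tilde\psi_{-1}=\rho_0$. For $n\geqslant0$, set $\psi_n=\rho_{n+1}-\rho_n$ and $\tilde\psi_n=\rho_{n+1}+\rho_n$. Then $\sum_{n<n_1}\psi_n*\tilde\psi_n=\rho_{n_1}*\rho_{n_1}$. Define
\[
g_n(y)=\one_{2^{-n}>c\lambda(y)}(\tilde\psi_n*F_y)(y),\qquad c_\tau=-\sum_{n\geqslant-1}\psi_n*g_n .
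\]
The sum is finite, so $c_\tau$ is smooth and periodic. We have $\Pi_z\tau=\sum_n\psi_n*h_{n,z}$, where
\[
h_{n,z}(y)=\big(\tilde\psi_n*(F_z-F_y)\big)(y)+\one_{2^{-n}\leqslant c\lambda(y)}(\tilde\psi_n*F_y)(y).
\]
The induction hypothesis gives $|h_{n,z}(y)|\lesssim2^{nq}(2^{-n}+|y-z|)^{|\tau|+q}$ for $|y-z|\leqslant2$.

For $2^{-n}<\ell$ we have $\|\psi_n*\varphi_z^\ell\|_{L^1}\lesssim(2^{-n}/\ell)^2$. Since $|\tau|<0$ and $q<2$,
\[
|\langle\Pi_z\tau,\varphi_z^\ell\rangle|\lesssim\sum_{2^{-n}\geqslant\ell}2^{-n|\tau|}+\sum_{2^{-n}<\ell}(2^{-n}/\ell)^{2-q}\ell^{|\tau|}\lesssim\ell^{|\tau|}.
\]
Next, let $n_1$ be minimal with $2^{-n_1}\leqslant c\lambda(z)/2$. Then $\psi_n*g_n(z)=0$ for $n\geqslant n_1$, and so
\[
c_\tau(z)=\sum_{n<n_1}\psi_n*h_{n,z}(z)-\rho_{n_1}*\rho_{n_1}*F_z(z)=O(\lambda(z)^{|\tau|}).
\]
This closes the induction.

It remains to prove \eqref{count}. We have $|\Pi_z\tau|\lesssim\lambda(z)^{|\tau|}$ on $B_{c\lambda(z)}(z)$. If $|\cI\tau|<1$, it follows that
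\[
|(\nabla\Pi_z\cI\tau)(z)|\lesssim\sum_n2^{-n}(2^{-n}\vee\lambda)^{|\tau|}\lesssim\lambda^{|\tau|+1}\leqslant\lambda^{-1}.
\]
Hence $|D|\lesssim\lambda^{-1}$. By \eqref{hom} and \eqref{diag}, the contribution of $\tau$ to \eqref{defF} is at most a multiple of $\lambda^{\alpha\#\tau-2}(1+\lambda|b|)^{\deg\tau}$. Apart from $\Xi$, only symbols with $\#\tau\geqslant2$ contribute, and $2\alpha-2=-2\kappa$. For $\kappa<1/2$, all these symbols have $\deg\tau=0$.
\end{proof}

\section{Stochastic objects}

\begin{lemma}\label{lem:stoch}
Let $\Theta$ satisfy $|\Theta(y)-\Theta(z)|\leqslant N|y-z|$ with $N\geqslant2$. Then the model \eqref{modul} satisfies $\|K_\Theta\|_{L^r(\Omega)}\lesssim(r+\log N)^{1/2}$ for all $r\geqslant2$, uniformly in $\eps$ and $\Theta$.
\end{lemma}

\begin{proof}
Let $a,b$ be deterministic and bounded by $1$, with $|b(y)-b(z)|\leqslant N|y-z|$, and let $V=\bar G*(b\xi_\eps)$. Mollification contracts $L^2$ norms, so it can be ignored when estimating Wiener kernels.

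The function $\int a\varphi_z^\ell\,dt$ has $L^2(\T^2)$ norm $O(\ell^{-1})$. Hence $\langle a\xi_\eps,\varphi_z^\ell\rangle$ has standard deviation $O(\ell^{-1})$, and the bound for $X\Xi$ follows.

For $z'=(t',x')$, the integral $\int|G_n(y-z')-G_n(z-z')|\,dt'$ is $O(1\wedge2^n|y-z|)$, and it is supported on two discs of radius $2^{-n}$. The Wiener kernel of $V(y)-V(z)$ therefore has $L^2$ norm at most a multiple of
\[
\sum_n2^{-n}(1\wedge2^n|y-z|)\lesssim|y-z|^{1-\kappa/2}.
\]

Now test $a(V-V(z))\xi_\eps-C_\eps ab$ against $\varphi_z^\ell$. By Minkowski's inequality and the two previous bounds, the component in the second chaos has $L^2(\Omega)$ norm $O(\ell^{-\kappa/2})$. Let $R_\eps\geqslant0$ be the covariance of $\xi_\eps$, which has mass one on $\T^2$. Before testing, the expectation at $y=(\bar t,\bar x)$ is
\[
a(y)\int\Big[\bar G(y-z')\big(b(z')-b(y)\big)-\bar G(z-z')b(z')\Big]R_\eps(\bar x-x')\,dz' .
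\]
The time integral of the first term in the bracket is $O(\sum_n1\wedge N2^{-n})=O(\log N)$, uniformly in $x'$. That of the second is $O(1+|\log|x-x'||)$, which contributes $O(1+|\log\ell|)$ after testing.

By hypercontractivity, the $L^r$ norms of the first and second order objects obey these bounds with additional factors $\sqrt r$ and $r+\log N$ respectively. Each bound improves on the required homogeneity by at least $\kappa/2$. We apply them with $a$ and $b$ proportional to $a_i(\Theta)$ and $a_j(\Theta)$, gaining factors $1/i$ and $1/j$.

Kolmogorov's criterion controls the $V_j$, and hence $\Gamma$. By \cite[Prop. 3.32]{Hai14}, applied after dividing the noises by a common factor, the remaining bounds on $\Pi$ need only be checked on $O(2^{4n})$ wavelet scaling functions at each scale $2^{-n}$. For $r$ above a constant depending on $\kappa$, the $r$-th moments are summable over $n,i,j$. The bound for smaller $r$ follows by monotonicity. Finally, $\cL V_j-\xi_j=-S*\xi_j$ is controlled by $\|\xi_j\|_{C^{-q}}$.
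\end{proof}

\begin{thebibliography}{BCCH21}

\bibitem[BC26]{BC26} B.~Bringmann and S.~Cao. Global well-posedness of the dynamical sine-Gordon model up to $6\pi$. \emph{Ann. Probab.} 54:1564--1607, 2026.

\bibitem[BCCH21]{BCCH21} Y.~Bruned, A.~Chandra, I.~Chevyrev and M.~Hairer. Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} 23:869--947, 2021.

\bibitem[BSW02]{BSW02} M.~Ben-Artzi, P.~Souplet and F.~B. Weissler. The local theory for viscous Hamilton--Jacobi equations in Lebesgue spaces. \emph{J. Math. Pures Appl.} 81:343--378, 2002.

\bibitem[CF18]{CF18} K.~Chouk and P.~K. Friz. Support theorem for a singular SPDE: the case of gPAM. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54:202--219, 2018.

\bibitem[CFW26]{CFW26} A.~Chandra, G.~de~Lima Feltes and H.~Weber. A priori bounds for the generalised parabolic Anderson model. \emph{Comm. Pure Appl. Math.} 79:1315--1394, 2026. arXiv:2402.05544.

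\bibitem[CHS18]{CHS18} A.~Chandra, M.~Hairer and H.~Shen. The dynamical sine-Gordon model in the full subcritical regime. arXiv:1808.02594.

\bibitem[ES26]{ES26} S.~Esquivel and F.~Schwarzfischer. A priori bounds for the generalized parabolic Anderson model in the full subcritical regime. arXiv:2608.22911.

\bibitem[Eva89]{Eva89} L.~C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh A} 111:359--375, 1989.

\bibitem[Hai14]{Hai14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198:269--504, 2014.

\bibitem[LS98]{LS98} P.-L. Lions and P.~E. Souganidis. Fully nonlinear stochastic partial differential equations. \emph{C. R. Acad. Sci. Paris S\'er. I} 326:1085--1092, 1998.

\bibitem[LV07]{LV07} T.~Lyons and N.~Victoir. An extension theorem to rough paths. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24:835--847, 2007.

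\bibitem[MW20]{MW20} A.~Moinat and H.~Weber. Space-time localisation for the dynamic $\Phi^4_3$ model. \emph{Comm. Pure Appl. Math.} 73:2519--2555, 2020.

\bibitem[SS26]{SS26} J.~Sauer and R.~Steele. Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime. arXiv:2609.09096.

\bibitem[SZZ24]{SZZ24} H.~Shen, R.~Zhu and X.~Zhu. Global well-posedness for 2D generalized parabolic Anderson model via paracontrolled calculus. arXiv:2402.19137.

\bibitem[SZZ26]{SZZ26} H.~Shen, R.~Zhu and X.~Zhu. Global well-posedness for generalized parabolic Anderson model on the whole plane. arXiv:2606.26681.

\end{thebibliography}

\end{document}
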